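\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Step}[1]{\smallskip\noindent\textbf{Step #1.}}

\newtheorem{Def}{Definition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]

\title{A short proof of well-posedness for the stochastic Cahn--Hilliard
equation with logarithmic nonlinearity and two reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{AMS subject classifications.
60H15, 60H10, 37L40.}}

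\section*{R\'esum\'e}
Nous donnons une d\'emonstration courte du th\'eor\`eme de Debussche et
Gouden\`ege sur l'\'equation de Cahn--Hilliard stochastique \`a potentiel
logarithmique, r\'efl\'echie en $\pm1$. La solution est construite
directement, pour toute donn\'ee initiale, comme limite de diffusions en
dimension finie. Une in\'egalit\'e de Harnack donne la tension, la
propri\'et\'e de Feller forte et le m\'elange exponentiel. Une estimation
trajectorielle fournit les mesures de r\'eflexion.

\section*{Abstract}
We give a short proof of the theorem of Debussche and Gouden\`ege on the
stochastic Cahn--Hilliard equation with logarithmic potential, conservative
white noise and reflection at $\pm1$. The solution is built directly, for
every initial condition and on the given probability space, as a limit of
finite-dimensional diffusions. One Harnack inequality gives tightness, the
strong Feller property and exponential mixing. One pathwise estimate gives
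the reflection measures. No result on nonlinear stochastic partial
differential equations is assumed.

\section*{Introduction and main results}
Phase separation in a binary alloy subject to thermal noise is commonly
modelled by the Cahn--Hilliard--Cook equation \cite{CH,Cook}. We consider it
on $[0,1]$, with no-flux boundary conditions and the logarithmic free energy:
\begin{equation}\label{eq:intro}
\partial_tX=-\tfrac12\partial_\theta^2\bigl(\partial_\theta^2X+f(X)
+\eta_--\eta_+\bigr)+\partial_\theta\dot W,
\qquad f(z)=\ln\frac{1-z}{1+z}+\lambda z .
\end{equation}
Here $\lambda\in\R$ and $\dot W$ is a space-time white noise. The nonnegative
measures $\eta_\pm$ are part of the unknown. They keep $X$ in $[-1,1]$ and
obey the contact conditions
\begin{equation}\label{eq:contact}
\int(1+X)\,\dd\eta_-=\int(1-X)\,\dd\eta_+=0 .
\end{equation}

Polynomial nonlinearities were treated by Da Prato and Debussche \cite{DPD}.
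For second order equations, reflection is handled with the comparison
principle \cite{NP}, which fails at order four. Debussche and Zambotti
\cite{DZ} solved the fourth order problem with one wall, and Gouden\`ege
\cite{G} added a singular drift. The abstract results of \cite{Z,ASZ}
produce limiting Markov processes for convex gradient systems, but identifying
the equation they solve is a separate matter.

Problem \eqref{eq:intro}--\eqref{eq:contact} was solved by Debussche and
Gouden\`ege \cite{DG}, and we know of no other proof of their theorem. They
first build a stationary solution, using a tightness argument from \cite{DZ},
It\^o's formula, Skorokhod's representation and the Gy\"ongy--Krylov lemma
\cite{GK}. Conditioning gives solutions for almost every initial datum. A
compactness argument then identifies the limiting semigroup, and absolute
continuity of its transition probabilities is used to reach all initial data.
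For exponential mixing they prove irreducibility and then estimate the return
times of a coupling.

We reprove their main theorem (Theorem \ref{th:main}) and their mixing theorem
(Theorem \ref{th:mix}) without this chain of constructions. We start a
Galerkin approximation at the given initial datum and prove two estimates.
\begin{itemize}
\item A Harnack inequality (Lemma \ref{le:harnack}) carries the H\"older bounds
of the stationary approximation over to every initial datum. Since the state
space is bounded in $H^{-1}$, it also gives exponential mixing in a few lines.
\item Comparison with a path that feels the same noise but stays away from the
walls (Lemma \ref{le:apriori}) bounds the nonlinearity in $L^1$, for each fixed
realization of the noise and down to time $0$.
\end{itemize}
Every limit point is then a solution, and pathwise uniqueness finishes the
construction. As by-products, the polynomial approximations converge in
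probability rather than only in law, the reflection measures have finite mass
near $t=0$, and the mixing rate is explicit.

The individual tools are known. The uniqueness argument is that of
\cite{DZ,DG}. The time reversal in Proposition \ref{pr:tight} is the
Lyons--Zheng decomposition \cite{LZ}, used for the same purpose in \cite{DZ}.
The Harnack inequality is due to Wang \cite{W97}, and we prove it by the
coupling method of \cite{ATW,W11}. Integrating it against the invariant measure
is a standard device, see \cite{DRW}. Gouden\`ege and Xie \cite{GX} proved
Harnack inequalities for the present equation, with existence taken from
\cite{DG}. Testing against an interior point is classical for multivalued
Skorokhod problems \cite{BR,Cepa}, and the $L^1$ estimate of \cite{DG} rests on
the same sign observation. The argument for convergence in probability is a
pathwise form of that in \cite{GK}. Our contribution is to use the Harnack
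inequality before the solution exists, and to combine it with a pathwise $L^1$
bound so that the construction becomes direct.

\section{Preliminaries}

Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(0,1)$ and $A$ the
Neumann Laplacian. Thus $Ae_k=-a_ke_k$, where $a_k=(k\pi)^2$, $e_0=1$ and
$e_k(\theta)=\sqrt2\cos(k\pi\theta)$ for $k\ge1$. We write
\[
h_k=\langle h,e_k\rangle,\qquad \bar h=h_0,\qquad
(h,g)_\gamma=\sum_{k\ge1}a_k^\gamma h_kg_k,\qquad |h|_\gamma^2=(h,h)_\gamma .
\]
The space $H$ is the completion of $L^2(0,1)$ for the norm
$(\bar h^2+|h|_{-1}^2)^{1/2}$. Fix $c\in(-1,1)$ and set
\[
H_c=\{h\in H:\bar h=c\},\qquad K=\{h\in L^2(0,1):|h|\le1\},\qquad K_c=K\cap H_c .
\]
The set $K_c$ is closed and convex in $H_c$, and its diameter is at most
$2/\pi<1$. With $\kappa=\lambda^2/4$ we have
\begin{equation}\label{eq:interp}
|\lambda|\,|h|_0^2\le|\lambda|\,|h|_1|h|_{-1}\le|h|_1^2+\kappa|h|_{-1}^2 .
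\end{equation}
We put $O_{s,t}=[s,t]\times[0,1]$, $O_t=O_{0,t}$ and
$\langle v,m\rangle_{O_{s,t}}=\int_{O_{s,t}}v\,\dd m$. We denote by $\cC$ the
space of continuous functions on $(0,\infty)\times[0,1]$, with a complete metric
$d$ for locally uniform convergence.

We use the projections and the Fej\'er means
\[
\Pi_Nh=\sum_{k<N}h_ke_k,\qquad Q_Nh=\sum_{k<N}\Bigl(1-\frac kN\Bigr)h_ke_k .
\]
The operator $Q_N$ is symmetric and is a contraction of each $L^p(0,1)$,
$1\le p\le\infty$. By Fej\'er's theorem, $Q_Nh\to h$ in $L^p$ for $h\in L^p$,
$p<\infty$, and in $C([0,1])$, uniformly for $h$ in a compact subset of
$C([0,1])$.

Extend $f$ by $+\infty$ on $(-\infty,-1]$ and by $-\infty$ on $[1,\infty)$. Its
polynomial approximations are
\[
f^n(z)=\lambda z-2\sum_{k=0}^n\frac{z^{2k+1}}{2k+1},\qquad n\ge1 .
\]
Let $F$ on $[-1,1]$ and $F^n$ on $\R$ be the primitives of $-f$ and $-f^n$ that
vanish at $0$. Set $U(x)=\int_0^1F(x(\theta))\,\dd\theta$, and define $U^n$
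likewise. The following properties are read off the power series.
\begin{enumerate}
\item[(F1)] The functions $f(z)-\lambda z$ and $f^n(z)-\lambda z$ are
nonincreasing.
\item[(F2)] If $n_j\to\infty$ and $z_j\to z\in\R$, then $f^{n_j}(z_j)\to f(z)$
in $[-\infty,+\infty]$.
\item[(F3)] $F^n\ge F^1$, and $F^1$ is bounded below. Moreover $F^n\to F$
uniformly on $[-1,1]$, and $F^n\to+\infty$ uniformly on $\{|z|\ge1+\delta\}$ for
each $\delta>0$.
\end{enumerate}

Let $W$ be a cylindrical Wiener process on $L^2(0,1)$ and $B=\partial_\theta$.
The abstract form of \eqref{eq:intro} is
\begin{equation}\label{eq:main}
\dd X=-\tfrac12A\bigl(AX+f(X)+\eta_--\eta_+\bigr)\dd t+B\,\dd W,\qquad X(0)=x .
\end{equation}
We use the notion of solution of \cite{DG}.\footnote{The signs of $\eta_\pm$ in
(c) are those imposed by \eqref{eq:main}. They are interchanged in Definition
1.1(f) of the arXiv version of \cite{DG}, whose uniqueness proof uses the signs
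given here.}

\begin{Def}\label{de:sol}
Let $x\in K_c$. A weak solution of \eqref{eq:main} on $[0,T]$ is a quadruple
$(X,\eta_+,\eta_-,W)$ on a filtered probability space, with $(X,W)$ adapted,
such that:
\begin{enumerate}
\item[(a)] a.s., $X\in C((0,T]\times[0,1];[-1,1])\cap C([0,T];H)$, $X(0)=x$ and
$f(X)\in L^1(O_T)$;
\item[(b)] a.s., $\eta_\pm$ is a nonnegative measure on $(0,T]\times[0,1]$,
finite on $O_{s,T}$ for $s>0$ and carried by $\{X=\pm1\}$;
\item[(c)] with $m=f(X)\,\dd t\,\dd\theta+\eta_--\eta_+$, for $h\in D(A^2)$ and
$0<s\le t\le T$, a.s.,
\[
\langle X(t)-X(s),h\rangle=-\frac12\int_s^t\langle X,A^2h\rangle\,\dd r
-\frac12\langle Ah,m\rangle_{O_{s,t}}-\int_s^t\langle h',\dd W\rangle .
\]
\end{enumerate}
The solution is strong if $X$ is adapted to the completed filtration of $W$.
\end{Def}

The processes $w_k=-a_k^{-1/2}\langle e_k',W\rangle$, $k\ge1$, are independent
standard Brownian motions, and we set $w_0=0$. Condition (c) is equivalent to
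the following: almost surely, for all $k\ge0$ and $0<s\le t\le T$,
\begin{equation}\label{eq:modes}
X_k(t)-X_k(s)=-\frac{a_k^2}2\int_s^tX_k\,\dd r
+\frac{a_k}2\langle e_k,m\rangle_{O_{s,t}}+\sqrt{a_k}\,\bigl(w_k(t)-w_k(s)\bigr).
\end{equation}
In one direction, take $h=e_k$ and countably many $s,t$, and approximate any
other interval from outside. In the other, use that $\Pi_Nh\to h$ in $D(A^2)$.

For a fixed $\omega$, we call $(X,\eta_+,\eta_-)$ a \emph{path solution} of
\eqref{eq:main} if it satisfies (a), (b) and \eqref{eq:modes}. Similarly, a path
solution of the polynomial equation
\begin{equation}\label{eq:poly}
\dd X^n=-\tfrac12A\bigl(AX^n+f^n(X^n)\bigr)\dd t+B\,\dd W,\qquad X^n(0)=x,
\end{equation}
is an element of $C([0,T];H)\cap L^{2n+2}(O_T)$ that starts at $x$ and satisfies
\eqref{eq:modes} with $m=f^n(X^n)\,\dd t\,\dd\theta$. This is the class used in
\cite{DG}. Existence and uniqueness for \eqref{eq:poly} will come out of the
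proof. In both cases, \eqref{eq:modes} with $k=0$ shows that the average stays
equal to $c$.

We need two Gaussian facts, both recalled in \cite[Section 2]{DZ}. First, the
process $Z(t)=\int_0^te^{-(t-s)A^2/2}B\,\dd W(s)$ has average zero and is a.s.\
continuous on $[0,\infty)\times[0,1]$. Second, let $\mu_c$ be the law of
$c+\sum_{k\ge1}x_ke_k$, where the $x_k$ are independent $\mathcal N(0,1/a_k)$
variables. Then $\mu_c$ is also the law of $c+\mathbf B-\overline{\mathbf B}$ for
a Brownian motion $\mathbf B$ on $[0,1]$. In particular $\mu_c$ is carried by
continuous functions, and $\mu_c(K)>0$ because $\sup|\mathbf B|<(1-|c|)/2$ with
positive probability. We define the probability measure
\[
\nu_c(\dd x)=\frac1{Z_c}\,e^{-U(x)}\mathbf 1_K(x)\,\mu_c(\dd x).
\]

\begin{Th}[Debussche--Gouden\`ege]\label{th:main}
Let $\lambda\in\R$ and $c\in(-1,1)$.
\begin{enumerate}
\item[i)] For every $x\in K_c$, equation \eqref{eq:main} has a strong solution
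$(X(\cdot,x),\eta^x_+,\eta^x_-,W)$ on $[0,\infty)$. Any weak solution with the
same $x$ and $W$ coincides with it almost surely.
\item[ii)] The process $X$ has a version which is continuous from
$[0,\infty)\times K_c$ to $H$. It is Markov, and its semigroup $P^c$ is strong
Feller: for $\phi$ bounded and Borel, $t>0$ and $x,y\in K_c$,
\begin{equation}\label{eq:SF}
|P^c_t\phi(x)-P^c_t\phi(y)|\le\frac{2e^{\kappa t/2}}{\sqrt t}\,
\|\phi\|_\infty\,|x-y|_{-1}.
\end{equation}
\item[iii)] For every $x\in K_c$, $X^n(\cdot,x)\to X(\cdot,x)$ in probability in
$\cC$. In particular, the finite-dimensional distributions converge.
\item[iv)] The measure $\nu_c$ is invariant for $P^c$.
\end{enumerate}
\end{Th}

As in \cite{DG}, the state space is $K_c$ with the topology of $H_c$. If
$P^c_t\phi$ is extended to $H_c$ by composing with the nearest point projection
onto $K_c$, then \eqref{eq:SF} holds on all of $H_c$.

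Below, $C$ denotes constants that may depend on $c$ and $\lambda$ but never on
the approximation parameters.

\section{Proof of Theorem \ref{th:main}}

\subsection{Pathwise uniqueness}

\begin{Prop}\label{pr:uniq}
Fix $\omega$. Let $X,X'$ be two path solutions of \eqref{eq:main}, or two path
solutions of \eqref{eq:poly}, starting from $x,x'\in K_c$. Then
\begin{equation}\label{eq:lip}
|X(t)-X'(t)|_{-1}\le e^{\kappa t/2}|x-x'|_{-1}.
\end{equation}
In the case of \eqref{eq:main}, if $x=x'$ then also $\eta_\pm=\eta'_\pm$.
\end{Prop}

\begin{proof}
Let $D=X-X'$, $\zeta=m-m'$ and $0<s<t$. We have $D_0=0$. For $k\ge1$, the
function $D_k$ is continuous and, by \eqref{eq:modes}, of bounded variation on
$[s,t]$. The chain rule gives
\[
\frac{D_k(t)^2-D_k(s)^2}{a_k}+\int_s^ta_kD_k^2\,\dd r
=\langle D_ke_k,\zeta\rangle_{O_{s,t}} .
\]
Multiply by $1-k/N$, sum over $1\le k<N$ and let $N\to\infty$. Since $Q_ND\to D$
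uniformly on $O_{s,t}$ (in $L^{2n+2}(O_{s,t})$ in the case of \eqref{eq:poly}),
we obtain
\[
|D(t)|_{-1}^2-|D(s)|_{-1}^2+\int_s^t|D|_1^2\,\dd r
=\langle D,\zeta\rangle_{O_{s,t}}\le\lambda\int_s^t|D|_0^2\,\dd r .
\]
The inequality uses (F1) and the contact conditions: $D\ge0$ on the sets carrying
$\eta_+$ and $\eta'_-$, and $D\le0$ on those carrying $\eta_-$ and $\eta'_+$.
Now \eqref{eq:interp}, Gronwall's lemma and $s\to0$ give \eqref{eq:lip}.

If $x=x'$, then $X=X'$, and $\langle e_k,\zeta\rangle_{O_{s,t}}=0$ for all
$k\ge1$ and $0<s\le t$. Hence $\zeta=\sigma(\dd t)\otimes\dd\theta$, where
$\sigma$ is the time marginal of $\zeta$. But $\zeta$ is carried by $\{|X|=1\}$,
while for each $t>0$ the continuous function $X(t)$ has average $c$ and so
satisfies $|X(t)|<1$ on an interval. Therefore $\sigma=0$ and $\zeta=0$.
Restricting $\zeta$ to $\{X=\pm1\}$ gives $\eta_\pm=\eta'_\pm$.
\end{proof}

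\subsection{Galerkin approximations and their invariant measures}

For $\alpha=(n,N)$ with $n\ge1$, $N\ge2$, and for $x\in H_c$, let
$u=u^\alpha(\cdot,x)$ solve
\begin{equation}\label{eq:gal}
\dd u=b(u)\,\dd t+\dd w^N,\quad u(0)=\Pi_Nx,\qquad
b(u)=-\tfrac12A\bigl(Au+Q_Nf^n(Q_Nu)\bigr),
\end{equation}
where $w^N=\sum_{k<N}\sqrt{a_k}\,w_ke_k$. This is an equation in the
finite-dimensional affine space $\Pi_NH_c$. For the Euclidean structure given by
$|\cdot|_{-1}$, the process $w^N$ is a standard Brownian motion and
$b=-\frac12\nabla\mathcal E$, with $\mathcal E(u)=\frac12|u|_1^2+U^n(Q_Nu)$. By
(F1) and \eqref{eq:interp},
\begin{equation}\label{eq:onesided}
2\bigl(b(u)-b(u'),u-u'\bigr)_{-1}\le-|u-u'|_1^2+\lambda|Q_N(u-u')|_0^2
\le\kappa|u-u'|_{-1}^2 .
\end{equation}

We recall the classical theorem on gradient diffusions
\cite[Chapter 2]{Royer}. If $\mathcal E$ is smooth on a Euclidean space, with
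Hessian bounded below and $e^{-\mathcal E}$ integrable, then
$\dd u=-\frac12\nabla\mathcal E(u)\,\dd t+\dd w$ has a unique global strong
solution, which is Markov and reversible with respect to
$e^{-\mathcal E(u)}\dd u$. Here this measure, once normalized, is the image under
$\Pi_N$ of the probability measure
\[
\nu^\alpha(\dd x)=\frac1{Z^\alpha}\,e^{-U^n(Q_Nx)}\mu_c(\dd x).
\]
Thus, writing $P^\alpha_t\phi(x)=\E\,\phi(u^\alpha(t,x))$, we have
\begin{equation}\label{eq:inv}
\nu^\alpha(P^\alpha_t\phi)=\nu^\alpha(\phi\circ\Pi_N).
\end{equation}

\begin{Prop}\label{pr:measures}
We have $\nu^\alpha\le C\mu_c$ and $\nu^\alpha(K)\ge1/C$. Moreover
$\nu^\alpha\to\nu_c$ in total variation as $n,N\to\infty$.
\end{Prop}

\begin{proof}
By (F3) and the inclusion $Q_NK\subset K$, the function $e^{-U^n(Q_Nx)}$ is at
most $C$ everywhere and at least $1/C$ on $K$. Since $\mu_c(K)>0$, the two bounds
follow. Let $x$ be continuous. If $x\in K$, then $U^n(Q_Nx)\to U(x)$ by (F3). If
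$x\notin K$, there are $\delta>0$ and an interval on which $|Q_Nx|\ge1+\delta$
for all large $N$, so $U^n(Q_Nx)\to+\infty$. Dominated convergence concludes.
\end{proof}

\subsection{Harnack inequality and tightness}

\begin{Le}\label{le:harnack}
Let $t>0$, $x,y\in H_c$ and $\rho=e^{\kappa t}|x-y|_{-1}^2/t$. For every bounded
Borel function $\phi$,
\begin{equation}\label{eq:chi}
|P^\alpha_t\phi(x)-P^\alpha_t\phi(y)|^2\le(e^\rho-1)\,P^\alpha_t(\phi^2)(y).
\end{equation}
Consequently $P_t^\alpha$ satisfies \eqref{eq:SF} on $H_c$ and, with
$\Lambda_t=2\exp(e^{\kappa t}/t)$,
\begin{equation}\label{eq:harnack}
\bigl(P^\alpha_t\phi(x)\bigr)^2\le\Lambda_t\,P^\alpha_t\phi(y)
\qquad\text{for }x,y\in K_c\text{ and }0\le\phi\le1 .
\end{equation}
\end{Le}

\begin{proof}
Let $u=u^\alpha(\cdot,y)$, and let $u'$ solve on $[0,t)$
\[
\dd u'=b(u')\,\dd s+\dd w^N+\xi\,\dd s,\qquad \xi(s)=\frac{u(s)-u'(s)}{t-s},
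\qquad u'(0)=\Pi_Nx .
\]
The difference $D=u-u'$ solves an ordinary differential equation, and
\eqref{eq:onesided} gives
\[
\frac{\dd}{\dd s}|D|_{-1}^2\le\Bigl(\kappa-\frac2{t-s}\Bigr)|D|_{-1}^2,
\qquad\text{hence}\qquad
|D(s)|_{-1}\le e^{\kappa s/2}\,\frac{t-s}t\,|x-y|_{-1}.
\]
So $u'$ does not explode, it extends continuously by $u'(t)=u(t)$, and
$\int_0^t|\xi|_{-1}^2\,\dd s\le\rho$. Set
\[
R=\exp\Bigl(-\int_0^t(\xi,\dd w^N)_{-1}-\frac12\int_0^t|\xi|_{-1}^2\,\dd s\Bigr).
\]
Then $\E R=1$ and $\E R^2\le e^\rho$. By Girsanov's theorem, under $R\cdot\P$ the
process $u'$ has the law of $u^\alpha(\cdot,x)$. Therefore
$P^\alpha_t\phi(x)-P^\alpha_t\phi(y)=\E[(R-1)\phi(u(t))]$, and \eqref{eq:chi}
follows from the Cauchy--Schwarz inequality.

We get \eqref{eq:SF} from $\min(4,e^\rho-1)\le4\rho$. We get \eqref{eq:harnack}
from $(1+\sqrt{e^\rho-1})^2\le2e^\rho$ and $\operatorname{diam}K_c\le1$.
\end{proof}

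\begin{Prop}\label{pr:tight}
For every $x\in K_c$, the laws of the processes $u^\alpha(\cdot,x)$ are tight in
$\cC$.
\end{Prop}

\begin{proof}
Let $[\,\cdot\,]_O$ be the H\"older seminorm of exponent $1/9$ on a rectangle
$O$, and $\|\cdot\|_p$ the norm of $L^p(\P)$.

\Step1 Let $\hat u$ be the stationary solution of \eqref{eq:gal}. Since
$\nu^\alpha\le C\mu_c$, Gaussian moment bounds give, for $p\ge2$ and every
integer $L\ge1$,
\[
\|\hat u(t,\theta)-\hat u(t,\theta')\|_p\le C_p|\theta-\theta'|^{1/2},\qquad
\Bigl\|\sum_{k>L}\hat u_k(t)e_k(\theta)\Bigr\|_p\le C_pL^{-1/2}.
\]
Let $0<t-s\le1$. For a path $v$, put $G(v)=v(t)-v(s)-\int_s^tb(v(r))\,\dd r$, so
that $G(\hat u)=w^N(t)-w^N(s)$. The reversed path $\check u(r)=\hat u(s+t-r)$ has
the same law as $\hat u$ on $[s,t]$, and
\[
2\bigl(\hat u(t)-\hat u(s)\bigr)=G(\hat u)-G(\check u).
\]
Both terms on the right are distributed as $w^N(t)-w^N(s)$. Hence
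\[
\Bigl\|\sum_{k\le L}\bigl(\hat u_k(t)-\hat u_k(s)\bigr)e_k(\theta)\Bigr\|_p
\le C_p\Bigl((t-s)\sum_{k\le L}a_k\Bigr)^{1/2}\le C_p(t-s)^{1/2}L^{3/2}.
\]
The choice $L=\lceil(t-s)^{-1/4}\rceil$ yields
$\|\hat u(t,\theta)-\hat u(s,\theta)\|_p\le C_p(t-s)^{1/8}$. Kolmogorov's
criterion, with $p$ large, then gives $\E[\hat u]_{O_T}\le C_T$.

\Step2 Let $\delta,T,M>0$ and $\phi(y)=\P([u^\alpha(\cdot,y)]_{O_T}>M)$. Then
$\phi=\phi\circ\Pi_N$, and $\nu^\alpha(\phi)\le C_T/M$ by Step 1. Integrate
\eqref{eq:harnack} over $y\in K_c$ against $\nu^\alpha$. The Markov property and
\eqref{eq:inv} give
\[
\P\bigl([u^\alpha(\cdot,x)]_{O_{\delta,\delta+T}}>M\bigr)^2
=\bigl(P^\alpha_\delta\phi(x)\bigr)^2
\le\frac{\Lambda_\delta\,\nu^\alpha(\phi)}{\nu^\alpha(K)}
\le\frac{C_{\delta,T}}M .
\]
Since $u^\alpha$ has average $c$, this seminorm also controls the supremum norm.
The Arzel\`a--Ascoli theorem concludes.
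\end{proof}

\subsection{Existence of solutions}

Fix $x\in K_c$, and write $u^\alpha=u^\alpha(\cdot,x)$ and
$\tilde u^\alpha=Q_Nu^\alpha$. The next two lemmas are deterministic. They hold
for each $\omega$ for which $Z$ is continuous.

\begin{Le}\label{le:apriori}
Let $T,\delta>0$. There are $v\in C(O_T)$ with $|v(0)-x|_{-1}\le\delta$ and
constants $\eps,C>0$, all depending on $(\omega,x,T,\delta)$ but not on $\alpha$,
such that for $t\le T$
\begin{equation}\label{eq:apriori}
|u^\alpha(t)-\Pi_Nv(t)|_{-1}^2
+\eps\int_{O_t}(1\vee|\tilde u^\alpha|)\,|f^n(\tilde u^\alpha)|\,\dd r\,\dd\theta
\le\delta^2+Ct .
\end{equation}
\end{Le}

\begin{proof}
Choose a continuous function $y$ with $\bar y=c$, $\|y\|_\infty<1$ and
$|y-x|_{-1}<\delta$. A convex combination of $c$ and a Fej\'er mean of $x$ will
do. By taking a Fej\'er mean and then smoothing in time, we can approximate $y-Z$
uniformly on $O_T$ by a finite sum $\psi(t)=c+\sum_{k=1}^M\psi_k(t)e_k$ with
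$C^1$ coefficients. Then $v=Z+\psi$ is uniformly close to $y$. We may thus assume
that $|v(0)-x|_{-1}\le\delta$ and that $|v|\le1-2\eps$ on $O_T$ for some
$\eps>0$.

The noise cancels in $D=u^\alpha-\Pi_Nv$. With $g=2\partial_t\psi+A^2\psi$,
\[
2\,\partial_tD=-A\bigl(AD+Q_Nf^n(\tilde u^\alpha)\bigr)-\Pi_Ng .
\]
Since $|(D,g)_{-1}|\le|D|_1^2+\frac14|g|_{-3}^2$ and $g$ does not depend on
$\alpha$, it follows that
\[
\frac{\dd}{\dd t}|D|_{-1}^2
=-|D|_1^2+\langle Q_ND,f^n(\tilde u^\alpha)\rangle-(D,g)_{-1}
\le\langle\tilde u^\alpha-Q_Nv,f^n(\tilde u^\alpha)\rangle+C .
\]
As $|Q_Nv|\le1-2\eps$, it remains to check that
\[
(z-z')f^n(z)\le-\eps(1\vee|z|)\,|f^n(z)|+C
\qquad\text{for }z\in\R,\ |z'|\le1-2\eps,\ n\ge1 .
\]
Suppose $|z|\ge1-\eps$ and $zf^n(z)\le0$. Then $z-z'$ has the sign of $z$, and
$|z-z'|\ge|z|-1+2\eps\ge\eps(1\vee|z|)$, so the inequality holds with $C=0$. In
the remaining cases $z$ and $f^n(z)$ are bounded independently of $n$. This is
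clear if $|z|<1-\eps$, and $zf^n(z)>0$ forces $\frac23z^2<\lambda$ and
$|f^n(z)|\le\lambda|z|$.
\end{proof}

We call a sequence $\alpha_j=(n_j,N_j)$ \emph{admissible} if $N_j\to\infty$ and
either $n_j\to\infty$ or $n_j$ is a constant $n$. Its \emph{limit equation} is
\eqref{eq:main} in the first case and \eqref{eq:poly} in the second. We write
$u^j$ and $\tilde u^j$ for $u^{\alpha_j}$ and $\tilde u^{\alpha_j}$.

\begin{Le}\label{le:closure}
Let $(\alpha_j)$ be admissible and suppose that $u^j\to X$ in $\cC$. Set
$X(0)=x$. Then $X$, together with suitable measures $\eta_\pm$ if $n_j\to\infty$,
is a path solution of the limit equation on every interval $[0,T]$.
\end{Le}

\begin{proof}
By the properties of $Q_N$, we also have $\tilde u^j\to X$ in $\cC$. From
\eqref{eq:apriori} we get $|X(t)-v(t)|_{-1}^2\le\delta^2+Ct$, hence
$\limsup_{t\to0}|X(t)-x|_{-1}\le2\delta$. Since $\delta$ is arbitrary,
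$X\in C([0,\infty);H)$. For $k<N_j$, the process $u^j$ satisfies \eqref{eq:modes}
with $\langle e_k,m\rangle_{O_{s,t}}$ replaced by
\begin{equation}\label{eq:nonlin}
\Bigl(1-\frac k{N_j}\Bigr)\int_{O_{s,t}}e_k\,f^{n_j}(\tilde u^j)\,\dd r\,\dd\theta .
\end{equation}
If $n_j=n$, this converges to $\int_{O_{s,t}}e_kf^n(X)$, and $X\in L^{2n+2}(O_T)$
by \eqref{eq:apriori} and Fatou's lemma. This settles the case of
\eqref{eq:poly}.

Suppose $n_j\to\infty$. By \eqref{eq:apriori}, $f^{n_j}(\tilde u^j)$ is bounded
in every $L^1(O_T)$. By (F2) and Fatou's lemma, $f(X)\in L^1(O_T)$. Hence $|X|<1$
almost everywhere, and $|X|\le1$ everywhere by continuity. Along a subsequence,
the positive and negative parts $f^{n_j}(\tilde u^j)^\pm\,\dd t\,\dd\theta$
converge vaguely on $(0,\infty)\times[0,1]$ to measures $\gamma^\pm$, which are
finite on each $(0,T]\times[0,1]$.

On the open set $\{X>-1\}$, (F2) shows that $f^{n_j}(\tilde u^j)^+$ converges
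locally uniformly to the finite function $f(X)^+$. Likewise
$f^{n_j}(\tilde u^j)^-\to f(X)^-$ locally uniformly on $\{X<1\}$. Therefore
\begin{equation}\label{eq:eta}
\gamma^+=f(X)^+\,\dd t\,\dd\theta+\eta_-,\qquad
\gamma^-=f(X)^-\,\dd t\,\dd\theta+\eta_+,
\end{equation}
where $\eta_-$ is the restriction of $\gamma^+$ to $\{X=-1\}$ and $\eta_+$ is
that of $\gamma^-$ to $\{X=1\}$. The contact conditions hold by construction, and
$\gamma^+-\gamma^-=m$.

Finally, \eqref{eq:nonlin} converges to $\langle e_k,m\rangle_{O_{s,t}}$ whenever
$s$ and $t$ avoid the countably many atoms of the time marginals of $\gamma^\pm$.
This gives \eqref{eq:modes} for such $s,t$. Approximating $[s,t]$ from outside
gives it for all $0<s\le t$.
\end{proof}

\begin{Prop}\label{pr:conv}
For every admissible sequence, $u^j$ converges in probability in $\cC$ to the
unique strong solution of the limit equation.
\end{Prop}

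\begin{proof}
Let $\eps>0$. Proposition \ref{pr:tight} gives a compact set
$\mathcal K\subset\cC$ with $\P(u^j\notin\mathcal K)\le\eps$ for all $j$. For
almost every $\omega$, the sequence $(u^j(\omega))$ has at most one limit point,
by Lemma \ref{le:closure} and Proposition \ref{pr:uniq}. So its terms lying in
$\mathcal K$, if there are infinitely many, form a convergent sequence. Thus
\[
d(u^i,u^j)\,\mathbf 1_{\{u^i\in\mathcal K,\ u^j\in\mathcal K\}}\longrightarrow0
\quad\text{a.s.\ as }i,j\to\infty,
\]
and $\limsup_{i,j}\P(d(u^i,u^j)>\eps)\le2\eps$. The sequence is therefore Cauchy
in probability. Its limit $X$ is adapted to the completed filtration of $W$. A
subsequence converges almost surely, so $X$ is a.s.\ a path solution by Lemma
\ref{le:closure}. Uniqueness is Proposition \ref{pr:uniq}.

If $n_j\to\infty$, the same proposition shows that the limit points
\eqref{eq:eta} are unique. Hence the measures
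$f^{n_j}(\tilde u^j)^\pm\,\dd t\,\dd\theta$ converge a.s.\ along this
subsequence, and $\eta_\pm$ depend measurably on $\omega$.
\end{proof}

This proves i). To prove iii), apply Proposition \ref{pr:conv} with $n$ fixed,
and choose $N_n\ge n+1$ such that
\[
\P\bigl(d(u^{(n,N_n)},X^n)>1/n\bigr)\le1/n .
\]
The sequence $(n,N_n)$ is admissible, so $u^{(n,N_n)}\to X$ in probability. Hence
$X^n\to X$ in probability in $\cC$. At time $0$ both processes equal $x$.

\subsection{Convergence of the semigroup and end of the proof}

By \eqref{eq:lip}, the solutions starting from a countable dense subset of $K_c$
extend to a process which is continuous in $(t,x)$ with values in $H$. By
\eqref{eq:lip} again, this process is a version of $X$. Set
$P^c_t\phi(x)=\E\,\phi(X(t,x))$ and $\alpha_j=(j,j)$. For $\phi$ bounded and
continuous on $H_c$ and $t>0$, Proposition \ref{pr:conv} gives
\begin{equation}\label{eq:sg}
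P^{\alpha_j}_t\phi(x)\longrightarrow P^c_t\phi(x),\qquad x\in K_c .
\end{equation}

\emph{Strong Feller property.} By \eqref{eq:sg}, inequality \eqref{eq:chi} holds
for $P^c$ when $x,y\in K_c$ and $\phi$ is continuous. It extends to bounded Borel
$\phi$, by approximation in $L^2$ of the sum of the laws of $X(t,x)$ and
$X(t,y)$. Hence $P^c$ satisfies \eqref{eq:SF} and \eqref{eq:harnack}.

\emph{Markov property.} Let $(\mathcal F_s)$ be the completed filtration of $W$,
and let $\phi$ be bounded and continuous. We have
\[
\E\bigl[\phi(u^j(s+t))\,\big|\,\mathcal F_s\bigr]=P^{\alpha_j}_t\phi(u^j(s)).
\]
The functions $P_t^{\alpha_j}\phi$ are uniformly Lipschitz on $H_c$ by Lemma
\ref{le:harnack}. So \eqref{eq:sg} shows that the right-hand side converges in
probability to $P^c_t\phi(X(s,x))$. The left-hand side converges to
$\E[\phi(X(s+t,x))\,|\,\mathcal F_s]$. This completes the proof of ii).

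\emph{Invariance.} By \eqref{eq:inv} and Proposition \ref{pr:measures},
$\nu_c(P_t^{\alpha_j}\phi)-\nu_c(\phi\circ\Pi_j)\to0$. Since $\nu_c$ is carried
by $K_c$, \eqref{eq:sg} and dominated convergence give
$\nu_c(P^c_t\phi)=\nu_c(\phi)$ for bounded continuous $\phi$. This is iv), and
Theorem \ref{th:main} is proved.\qed

\section{Ergodicity and mixing}

The results of \cite[Section 3]{DG} on the long-time behaviour also follow from
\eqref{eq:harnack}, by Doeblin's argument. Recall that
$\Lambda_1=2\exp(e^{\lambda^2/4})$.

\begin{Th}\label{th:mix}
Let $\beta=-\ln(1-1/\Lambda_1)>0$. For all $c\in(-1,1)$, $x\in K_c$, $t\ge0$ and
every bounded Borel function $\phi$ on $K_c$,
\[
|P^c_t\phi(x)-\nu_c(\phi)|\le4\,\|\phi\|_\infty\,e^{-\beta t}.
\]
In particular, $\nu_c$ is the only invariant probability measure of $P^c$, and it
is ergodic.
\end{Th}

\begin{proof}
Let $0\le\phi\le1$, $x,y\in K_c$ and $p=P^c_1\phi(x)$. Since $\Lambda_1\ge2$, the
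function $p\mapsto p-p^2/\Lambda_1$ is increasing on $[0,1]$. So
\eqref{eq:harnack} gives
\[
P^c_1\phi(x)-P^c_1\phi(y)\le p-\frac{p^2}{\Lambda_1}\le1-\frac1{\Lambda_1}
=e^{-\beta}.
\]
Thus $P^c_1$ contracts the oscillation of bounded functions on $K_c$ by the
factor $e^{-\beta}$. For any bounded $\phi$, the oscillation of $P^c_t\phi$ is
then at most
$2\|\phi\|_\infty e^{-\beta\lfloor t\rfloor}\le4\|\phi\|_\infty e^{-\beta t}$.
The estimate follows because $\nu_c(\phi)=\nu_c(P^c_t\phi)$. Integrating it
against any invariant probability measure and letting $t\to\infty$ shows that
this measure is $\nu_c$. Applying it to an invariant function gives ergodicity.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ASZ} L.~Ambrosio, G.~Savar\'e and L.~Zambotti. Existence and stability
for Fokker--Planck equations with log-concave reference measure.
\emph{Probab. Theory Related Fields} 145 (2009), 517--564.

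\bibitem{ATW} M.~Arnaudon, A.~Thalmaier and F.-Y.~Wang. Harnack inequality and
heat kernel estimates on manifolds with curvature unbounded below.
\emph{Bull. Sci. Math.} 130 (2006), 223--233.

\bibitem{BR} V.~Barbu and A.~R\u a\c scanu. Parabolic variational inequalities
with singular inputs. \emph{Differential Integral Equations} 10 (1997), 67--83.

\bibitem{CH} J.~W.~Cahn and J.~E.~Hilliard. Free energy of a nonuniform system.
I. Interfacial free energy. \emph{J. Chem. Phys.} 28 (1958), 258--267.

\bibitem{Cepa} E.~C\'epa. Probl\`eme de Skorohod multivoque.
\emph{Ann. Probab.} 26 (1998), 500--532.

\bibitem{Cook} H.~E.~Cook. Brownian motion in spinodal decomposition.
\emph{Acta Metall.} 18 (1970), 297--306.

\bibitem{DPD} G.~Da Prato and A.~Debussche. Stochastic Cahn--Hilliard equation.
\emph{Nonlinear Anal.} 26 (1996), 241--263.

\bibitem{DRW} G.~Da Prato, M.~R\"ockner and F.-Y.~Wang. Singular stochastic
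equations on Hilbert spaces: Harnack inequalities for their transition
semigroups. \emph{J. Funct. Anal.} 257 (2009), 992--1017.

\bibitem{DG} A.~Debussche and L.~Gouden\`ege. Stochastic Cahn--Hilliard equation
with double singular nonlinearities and two reflections.
\emph{SIAM J. Math. Anal.} 43 (2011), 1473--1494. arXiv:0908.4295.

\bibitem{DZ} A.~Debussche and L.~Zambotti. Conservative stochastic Cahn--Hilliard
equation with reflection. \emph{Ann. Probab.} 35 (2007), 1706--1739.

\bibitem{G} L.~Gouden\`ege. Stochastic Cahn--Hilliard equation with singular
nonlinearity and reflection. \emph{Stochastic Process. Appl.} 119 (2009),
3516--3548.

\bibitem{GX} L.~Gouden\`ege and B.~Xie. Ergodicity of stochastic Cahn--Hilliard
equations with logarithmic potentials driven by degenerate or nondegenerate
noises. \emph{J. Differential Equations} 269 (2020). arXiv:2101.05017.

\bibitem{GK} I.~Gy\"ongy and N.~Krylov. Existence of strong solutions for It\^o's
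stochastic equations via approximations. \emph{Probab. Theory Related Fields}
105 (1996), 143--158.

\bibitem{LZ} T.~J.~Lyons and W.~A.~Zheng. A crossing estimate for the canonical
process on a Dirichlet space and a tightness result. \emph{Ast\'erisque}
157--158 (1988), 249--271.

\bibitem{NP} D.~Nualart and \'E.~Pardoux. White noise driven quasilinear SPDEs
with reflection. \emph{Probab. Theory Related Fields} 93 (1992), 77--89.

\bibitem{Royer} G.~Royer. \emph{An Initiation to Logarithmic Sobolev
Inequalities}. SMF/AMS Texts and Monographs 14, 2007.

\bibitem{W97} F.-Y.~Wang. Logarithmic Sobolev inequalities on noncompact
Riemannian manifolds. \emph{Probab. Theory Related Fields} 109 (1997), 417--424.

\bibitem{W11} F.-Y.~Wang. Harnack inequality for SDE with multiplicative noise
and extension to Neumann semigroup on nonconvex manifolds.
\emph{Ann. Probab.} 39 (2011), 1449--1467.

\bibitem{Z} L.~Zambotti. Convergence of approximations of monotone gradient
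systems. \emph{J. Evol. Equ.} 6 (2006). arXiv:math/0603474.
\end{thebibliography}
\end{document}
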